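\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sm}{\mathsf m}
\newcommand{\ssp}{\mathsf s}
\newcommand{\la}{\lambda}
\newcommand{\bn}{\overline\nabla}
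\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}

\title[A categorification of super duality]{A categorification of super duality\\ and of super crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{categorification, crystal bases, quantum superalgebras, super duality}
\subjclass[2020]{17B37, 18N25}

\begin{document}

\begin{abstract}
We construct categorical actions of quantum Kac--Moody superalgebras with an isotropic odd simple root and a tail of type $A$, including the general linear, orthosymplectic and exceptional types. Every irreducible module that corresponds to an integrable highest weight module under super duality is categorified, and the simple objects realize its crystal. We also prove that the defining relations of $U_q(\mathfrak q(2))$ cannot be lifted to isomorphisms in a graded categorification of the tensor square of its natural representation.
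\end{abstract}

\maketitle

\section*{Introduction}

For Kac--Moody algebras, \emph{crystal bases} \cite{Kas} and \emph{categorical actions} are two sides of one theory. Following the example of category $\mathcal O$ in \cite{BFK}, the notion of a categorical action was made precise in \cite{CR,KL,R}. Two theorems are fundamental. Every irreducible integrable highest weight module is the Grothendieck group of a categorical action, carried by cyclotomic quiver Hecke algebras \cite{KK,W1}. Moreover, the simple objects of this category form the crystal of the module \cite{LV}.

For quantum superalgebras with isotropic roots, the crystal side is well developed. Crystal bases exist for the tensor modules of $\gl(m|n)$ \cite{BKK} and of $\mathfrak q(n)$ \cite{GJKKK}, and for a semisimple category of orthosymplectic modules \cite{Kw}. Grantcharov, Jung, Kang and Kim \cite{GJKK} realized $\mathfrak q(2)$-crystals on the simple objects of category $\mathcal O$, and proposed this as a starting point for a categorical representation theory of quantum superalgebras.

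Such a theory exists when there are no isotropic roots \cite{HW,KKO}. In the isotropic case, Khovanov and Sussan categorified the positive half of $U_q(\gl(m|1))$ \cite{Kh,KS}, and tensor products of $\gl(1|1)$-modules were categorified in \cite{Ti,Sa,EPV}. Sartori \cite{Sa} also gave functors inducing the action of $\gl(m|n)$ on tensor powers of the natural module. We know of no analogue in the literature of the two theorems above.

The purpose of this paper is to prove such analogues. Let $\tg$ be a symmetrizable Kac--Moody algebra whose Dynkin diagram has an infinite tail of type $A$. Making the first node of the tail isotropic and truncating the tail gives a Lie superalgebra $\g$. \emph{Super duality} \cite{CLW,CKW} sends each integrable highest weight module $V(\Lambda)$ of $\tg$ to an irreducible $\g$-module $L(\Lambda^\natural)$, or to zero. For $\gl(m|n)$ one obtains the irreducible tensor modules, and in the orthosymplectic case the modules studied in \cite{Kw}. The superalgebras $F(4)$, $G(3)$ and $D(2,1;\alpha)$ with $\alpha$ rational also arise in this way.

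To a $2$-representation $\cV$ of $\tg$ we attach a triangulated category $\cV^\natural$ with a bounded $t$-structure, and we prove the following.
\begin{enumerate}
\item The Chevalley generators of $U_q(\g)$ lift to functors on $\cV^\natural$. Their commutation relations lift to isomorphisms and distinguished triangles, and the odd functors square to zero (Theorem \ref{thm:rel}).
\item If $\cV$ is the cyclotomic categorification of $V(\Lambda)$, then $\cV^\natural$ categorifies $L(\Lambda^\natural)$ (Theorem \ref{thm:main}).
\item The simple objects of $\cV^\natural$, with arrows defined by these functors, form the graph of a crystal basis (Theorem \ref{thm:crystal}).
\end{enumerate}
One odd generator is lifted up to an explicit nonzero scalar. The remaining Serre type relations are obtained only on the Grothendieck group.

The idea of treating odd directions by means of sign representations of Hecke algebras is that of \cite{Sa}. To lift the relations, we use derived versions of these sign conditions and control them by the monoidal Koszul duality of Soergel bimodules \cite{BGS,BY,AMRW}. We prove the form of this duality that we need.

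The queer superalgebra does not arise from super duality, and we do not categorify it. We show instead that the most direct graded version of the $\mathfrak q(2)$-categorification envisaged in \cite{GJKK} does not exist (Theorem \ref{thm:queer}).

The paper is organized as follows. Section 1 fixes notation, and Section 2 treats Koszul duality. The category $\cV^\natural$ and its functors are defined in Section 3. Its Grothendieck group and its crystal are determined in Sections 4 and 5. The last section concerns $\mathfrak q(2)$.

\section{The category $\cV$}

Let $J$ be a finite set. Fix a Cartan datum $(i,j)\mapsto i\cdot j$ on $J\sqcup\{0,1,2,\dots\}$ and an integer $d>0$ such that
\[
i\cdot i=2d,\qquad i\cdot(i+1)=-d\qquad(i\ge0),
\]
and such that no other edge meets a node $i\ge1$. Let $\tg$ be the corresponding Kac--Moody algebra, with linearly independent simple roots $\alpha_i$ and coroots $h_i$. We only consider weights $\la$ with $\langle h_i,\la\rangle=0$ for large $i$. Put $v=q^d$ and $[k]=(v^k-v^{-k})/(v-v^{-1})$.

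The \emph{coordinates} of $\la$ are $\la_a=\sum_{i\ge a}\langle h_i,\la\rangle$ for $a\ge0$, and $(\la_1,\la_2,\dots)$ is its \emph{tail}. Subtracting $\alpha_i$, $i\ge0$, moves one unit from $\la_i$ to $\la_{i+1}$. The roots $\alpha_j$, $j\in J$, do not change the tail. The weights of an integrable module $V(\Lambda)$ have nonnegative coordinates. Indeed, the Weyl group permutes the coordinates, and if $\la_a$ is the last nonzero one and $a$ is large, then $\la_a$ is the coefficient of $\alpha_{a-1}$ in $\Lambda-\la$.

We write $\widehat\la$ for the weight in $\la+\sum_{i\ge1}\Z\alpha_i$ whose tail has the form $(1^r)$. For dominant $\Lambda$, we write $\Lambda^\natural$ for the weight in $\Lambda+\sum_{i\ge1}\Z\alpha_i$ whose tail is the partition conjugate to the tail of $\Lambda$.

Fix $1\le n\le\infty$ and put $I=J\sqcup\{i\mid0\le i<n\}$. Let $\g$ be the Kac--Moody superalgebra with simple roots $\alpha_i$ $(i\in I)$, of which only $\alpha_0$ is odd, and with the form
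\[
(\alpha_i,\alpha_j)=\begin{cases}0&\text{if }i=j=0,\\-i\cdot j&\text{if }i\ge1\text{ or }j\ge1,\\ i\cdot j&\text{otherwise.}\end{cases}
\]
On a vector of weight $\la$, the Chevalley relations of $U_q(\g)$ are those of $U_q(\tg)$, except that the relation for $e_0,f_0$ becomes
\begin{equation}\label{eq:odd}
e_0f_0+f_0e_0=[\la_0+\la_1].
\end{equation}
The other relations of $U_q(\g)$ come from the radical of the standard bilinear form (see \cite{Y,CHW}), and hold automatically in a simple highest weight module for the Chevalley relations. We denote this module by $L(\la)$.

\begin{example}
If $\tg$ has type $A_\infty$ and $J=A_{m-1}$, then $\g$ has type $\gl(m|n)$. If $\tg$ has type $B_\infty$, $C_\infty$ or $D_\infty$ and $|J|=m$, then $\g$ is $\osp(2m+1|2n)$, $\osp(2n|2m)$ or $\osp(2m|2n)$. For $n=1$ and $J=B_3$, $G_2$, $A_1\times A_1$, we obtain the distinguished diagrams of $F(4)$, $G(3)$ and $D(2,1;\alpha)$, $\alpha\in\Q_{>0}$.
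\end{example}

We work over $\C$. Complexes carry an internal grading. The shift $q$ raises internal degrees by one, and $X[1]$ is the cohomological shift of $X$. Derived categories are taken with their stable $\infty$-categorical enhancements, so that algebras and modules in them have the meaning of \cite[Chapter 4]{Lu}. We write $\Hom^\bullet$ for the complex of maps of all degrees.

Let $S=\C[y_1,\dots,y_r]$ with $\deg y_a=2d$. For a composition $\mu$ of $r$, let $S^\mu$ be the ring of $\fS_\mu$-invariants. If $\mu'$ refines $\mu$, we have the \emph{split} $\ssp=S^{\mu'}\otimes_{S^\mu}-$ and the \emph{merge} $\sm$, given by restriction. They generate the $2$-category of singular Soergel bimodules. Let $\mathsf f$ be the composite $(a,b)\to(a-1,1,b)\to(a-1,b+1)$, and let $\mathsf e$ be the similar composite in the other direction. For $(k)\to(k-1,1)$, and on $(a,b)$ with $a\ge b$, there are standard isomorphisms
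\begin{equation}\label{eq:square}
\sm\ssp\cong\bigoplus_{t=0}^{k-1}v^{2t}\id,\qquad
\mathsf{ef}\cong\mathsf{fe}\oplus\bigoplus_{t=b}^{a-1}v^{2t}\id .
\end{equation}

Let $\cH_r$ be the derived category of graded modules over the category of Soergel $S$-bimodules. It is monoidal, its compact objects form the bounded homotopy category of Soergel bimodules, and there are external products $\boxtimes\colon\cH_r\times\cH_{r'}\to\cH_{r+r'}$. In its standard $t$-structure, a product of objects in degrees $\le0$ lies in degrees $\le0$. For the transposition $s=(s,s+1)$ put
\[
B_s=S\otimes_{S^s}S,\qquad \nabla_s=\Cone(v^2S\to B_s),\quad1\mapsto y_s\otimes1-1\otimes y_{s+1}.
\]
The Rouquier complexes $\nabla_s$ are invertible and satisfy the braid relations, so they define objects $\nabla_w$ for $w\in\fS_r$. By \cite[Theorem 1.1]{LW},
\begin{equation}\label{eq:LW}
\Hom^\bullet(S,\nabla_w)=0\qquad(w\ne e).
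\end{equation}

\begin{lemma}\label{lem:mackey}
On the composition $(k,1)$ there is a distinguished triangle
\[
v^{2k}\id\longrightarrow\ssp\sm\longrightarrow\sm'\nabla\ssp'.
\]
Here $\ssp\sm$ passes through $(k+1)$, the split $\ssp'$ goes to $(k-1,1,1)$, and $\nabla$ acts on the last two entries. The third term is zero if $k=0$.
\end{lemma}

\begin{proof}
Let $Z=S^{(k,1)}$, let $z$ be the last variable, and let $p$ be the monic polynomial whose roots are the first $k$ variables. Writing $z'$ for the action of $z$ on the other side, we have
\[
\ssp\sm=Z[z']/\big((z'-z)p(z')\big),
\]
and $\sm'\nabla\ssp'$ is the complex
\[
v^2Z[y]/(p(y))\xrightarrow{\ z'-y\ }Z[y,z']/\big(p(y),(z'-y)(z'-z)\big).
\]
The source has a $Z$-basis consisting of $1,\dots,y^{k-2}$ and $g=(p(z)-p(y))/(z-y)$, and $g$ is sent to $p(z')$. The target has a basis consisting of $(z'-y)y^t$ for $t\le k-2$, of $z'^t$ for $t\le k-1$, and of $p(z')$. Thus the complex is the sum of a contractible complex and the cone of $p(z')\colon v^{2k}Z\to\ssp\sm$.
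\end{proof}

From now on, $\cV=\bigoplus\cV_\la$ is a graded $2$-representation of $\tg$, with exact functors $E_i,F_i$. We assume that each $\cV_\la$ is the category of finite-dimensional graded modules over a finite-dimensional graded algebra $R_\la$, and that $V=\Q(q)\otimes K_0(\cV)$ is a finite direct sum of modules $V(\Lambda)$. Cyclotomic quiver Hecke algebras give such a $\cV$ with $V=V(\Lambda)$ \cite{KK,W1}. We use the following known facts.

\begin{enumerate}
\item[(V1)] Singular Soergel bimodules act on the coordinates $(\la_0,\la_1,\dots)$, with $F_i=v^{1-\la_i}\mathsf f$ and $E_i=v^{1-\la_{i+1}}\mathsf e$ for $i\ge0$. Indeed, the coordinates are nonnegative, so the action of these nodes factors through the Schur $2$-category, whose idempotent completion is that of singular Soergel bimodules \cite{MSV,W2}. In particular, inserting zeros in the tail does not change $\cV_\la$.
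\item[(V2)] For $j\in J$, the functors $E_j,F_j$ commute with the action on the tail. The isomorphisms $E_jF_0\cong F_0E_j$ and $F_jE_0\cong E_0F_j$ are compatible with the action of the nodes $i\ge2$. These statements follow from the defining relations for nonadjacent nodes.
\item[(V3)] The set $\Irr\cV$ of simple objects up to shift is a crystal isomorphic to that of $V$. The kernel of $e_i$ on $V$ is spanned by the simple objects killed by $E_i$. See \cite[Proposition 5.20]{CR} and \cite{BK,LV}.
\end{enumerate}

Let $\mathcal D_r$ be the sum of the derived categories $D(R_\la)$ over the weights with tail $(1^r)$. Then $\cH_r$ acts on $\mathcal D_r$, with $B_s=vF_sE_s$. Splitting the coordinate $\la_0=k$ into $(k-1,1)$, and merging back, gives functors
\[
\sF=v^{1-k}\ssp\colon\mathcal D_r\to\mathcal D_{r+1},\qquad\sE=\sm\colon\mathcal D_{r+1}\to\mathcal D_r .
\]
They are $F_0$ and $E_0$ combined with the insertion or removal of a zero. They intertwine $Q\in\cH_r$ with $1\boxtimes Q$. By (V2), we have $\cH_r$-linear isomorphisms $E_j\sF\cong\sF E_j$ and $F_j\sE\cong\sE F_j$ for $j\in J$.

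\section{Koszul duality for Soergel bimodules}

Put $u=v^{-2}[-2]$. Let $S'=\C[x_1,\dots,x_r]$, where $x_a$ has internal degree $-2d$ and cohomological degree $2$. Define $B'_s$, $\nabla'_s$ and $\cH'_r$ as above, with $u$ in place of $v^2$.

Let $A=A_r=S\otimes\bigwedge(\eta_1,\dots,\eta_r)$ be the Koszul algebra, with $\partial\eta_a=y_a$. It is an algebra in $\cH_r$. Since morphism spaces of Soergel bimodules are free over $S$ \cite{So}, it lies in the heart and is a quotient of the unit. Let $(\cK_r,*)$ be the monoidal category of $A$-bimodules in $\cH_r$. The bimodules lying in the heart form a full subcategory of the heart of $\cH_r$.

Multiplication $B_s\to S$ defines an odd endomorphism $h$ of $\nabla_s$ with $h^2=0$ and $\partial h+h\partial=y_s\otimes1-1\otimes y_{s+1}$. We make $\bn_s=A\nabla_s$ a bimodule by letting $\eta_s$ and $\eta_{s+1}$ act on the right through
\begin{equation}\label{eq:right}
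\eta_{s+1}+h\qquad\text{and}\qquad\eta_s-h,
\end{equation}
and the other $\eta_a$ through themselves. This bimodule is free on the invertible object $\nabla_s$ on either side. Hence it is invertible, and the underlying object of $\bn_s*X$ is $\nabla_sX$.

The next proposition is a form of the duality of \cite{BGS,BY,AMRW}. Its proof follows Soergel's method of comparison through a functor $\VV$.

\begin{prop}\label{prop:koszul}
There are monoidal functors $\kappa\colon\cH'_r\to\cK_r$, compatible with $\boxtimes$, such that
\[
\kappa(\nabla'_s)\cong u\bn_s[1],\qquad B_s\,\kappa(B'_s)=0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\phi\colon\bn_s\to A$ be the left $A$-linear map which is multiplication on $B_s$ and sends the generator of $v^2S[1]$ to $\eta_s-\eta_{s+1}$. It is closed, and it is right linear by \eqref{eq:right}. Put $L_s=\Cone(\phi)$ and $T_s=u\bn_s[1]$. We have a triangle
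\begin{equation}\label{eq:Ls}
A\longrightarrow L_s\longrightarrow u^{-1}T_s .
\end{equation}

Suppose first that $r=2$. Then $\Hom^\bullet(S,L_s)=\C$ by \eqref{eq:LW}. The spaces $\Hom^\bullet(B_s,\bn_s)$ and $\Hom^\bullet(B_s,A)$ are spanned by the inclusion and by multiplication, respectively, and $\phi$ matches them. Thus $\Hom^\bullet(B_s,L_s)=0$. It follows that $L_s$ lies in the heart and that $B_sL_s=0=L_sB_s$. Therefore $L_s*T_s$ and $T_s*L_s$ both have underlying object $L_s$. Since this object lies in the heart,
\begin{equation}\label{eq:absorb}
L_s*T_s\cong L_s\cong T_s*L_s
\end{equation}
as bimodules. Applying $\boxtimes$, we get \eqref{eq:absorb} and $B_sL_s=0$ for all $r$.

As the cone of a map between invertible objects, $L_s$ is dualizable. Multiplying its dual by $\bn_s$ gives the fibre $L_s[-1]$ of $\phi$. By \eqref{eq:absorb}, the dual of $L_s$ is $uL_s$.

\emph{Step 2.} No nonempty product of the $B_s$ has a shift of $S$ as a summand. Hence there is a monoidal functor $\cH_r\to D(\C)$ killing all $B_s$ and all $y_a$. It sends $A$ to the exterior algebra $\Omega$ on the $\eta_a$, and so induces a monoidal functor $\VV$ from $\cK_r$ to the endofunctors of $D(\Omega)$.

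Classical Koszul duality identifies $D(\Omega)$ with the derived category of torsion $S'$-modules. Graded $S'$-bimodules that are finite on each side act on this category. The action is fully faithful on derived morphisms, since finitely generated graded modules are complete in the graded sense. All of this is compatible with $\boxtimes$.

By \eqref{eq:right}, $\VV T_s$ is the twist by $s$, that is, the twisted diagonal bimodule $S'_s$. The map $\VV\phi$ is multiplication by $\eta_s-\eta_{s+1}$, so it is nonzero. The degree zero part of $\Ext^1(u^{-1}S'_s,S')$ is spanned by the extension $u^{-1}B'_s$. Thus \eqref{eq:Ls} gives $\VV L_s\cong u^{-1}B'_s$.

\emph{Step 3.} Let $Y_1,Y$ be products of objects $L_s$. We claim that $\VV$ induces an isomorphism
\begin{equation}\label{eq:ff}
H^*\Hom^\bullet_{\cK_r}(Y_1,Y)\cong\Hom_{S'\otimes S'}(\VV Y_1,\VV Y),
\end{equation}
where the right side is not derived. By duality we may take $Y_1=A$.

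Say that a product $T$ of objects $T_s^{\pm1}$ has type $w$ if its braid is the positive lift of $w\in\fS_r$. Then $\VV T=S'_w$, and the underlying object of $T$ is a shift of $A\nabla_w$. If $w\ne e$, then \eqref{eq:LW} and the bar resolution of $A$ give $\Hom^\bullet_{\cK_r}(A,T)=0$. If $w=e$, then $T\cong A$, because its underlying object is $A$. Moreover,
\[
H^*\Hom^\bullet_{\cK_r}(A,A)=\Ext_{A\otimes_SA}(A,A)=\C[x_1,\dots,x_r],
\]
where $x_a$ is dual to $\eta_a\otimes1-1\otimes\eta_a$. The functor $\VV$ maps this ring isomorphically onto $\End_{S'\otimes S'}(S')$.

The object $Y$ is an iterated extension of objects $u^aT$ of these types. Indeed, if $sw>w$, then $L_s*T$ is such an extension by \eqref{eq:Ls}. If $sw<w$, we first replace $T$ by $T_s^{-1}*T$, using \eqref{eq:absorb}. By the preceding computations, the extension can be arranged as a triangle $Y_e\to Y\to Y'$, where $Y_e$ is a direct sum of objects $u^aA$ and $Y'$ involves only types $w\ne e$. There is no nonzero bimodule map $S'\to S'_w$ for $w\ne e$. So both sides of \eqref{eq:ff} are unchanged when $Y$ is replaced by $Y_e$, and the claim follows.

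\emph{Step 4.} By \eqref{eq:ff}, the morphism complexes between products of the $L_s$ are sums of complexes $u^a\C$. Such sums form a monoidal subcategory of graded complexes with discrete mapping spaces. Hence the full subcategory on these products, together with $*$ and $\boxtimes$, is equivalent to its cohomology category. By \eqref{eq:ff}, the latter is the category of Bott--Samelson $S'$-bimodules. The inverse equivalence extends to $\kappa$, and \eqref{eq:Ls} gives $\kappa(\nabla'_s)\cong T_s$.
\end{proof}

\section{Categorified Chevalley generators}

The nil-Hecke algebra $N_\mu=\End_{S'^\mu}(S')$ is a separable algebra in the category of Soergel $S'$-bimodules. Put
\[
L_\mu=\kappa(N_\mu).
\]
This is an algebra in $\cH_r$ receiving a map from $A=L_{(1^r)}$. If $\cH_r$ acts on $\cM$, let $\cM^\mu$ be the category of $L_\mu$-modules in $\cM$. A refinement $\mu'$ of $\mu$ gives a restriction functor $\Res\colon\cM^\mu\to\cM^{\mu'}$, with left adjoint $\Ind$.

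\begin{lemma}\label{lem:ind}\hfill
\begin{enumerate}
\item Singular Soergel bimodules for $S'$ act on the categories $\cM^\mu$. For the refinement of a part $l+1$ into $(1,l)$, the split acts as $\Res$ and the merge acts as $u^l\Ind$.
\item On $\cM^{(1,l)}$ there is a triangle
\[
\id\longrightarrow\Res\Ind\longrightarrow\Ind'\circ(\bn_1*-)\circ\Res'[1],
\]
where the primes refer to the refinement $(1,1,l-1)$.
\item The underlying object of $\Ind X$ is an iterated extension of the objects $\nabla_t\cdots\nabla_1X[t]$, $0\le t\le l$, beginning with the unit $X\to\Ind X$.
\end{enumerate}
The same holds in the presence of further parts, and symmetrically for $(l,1)$.
\end{lemma}

\begin{proof}
The Morita equivalences between $N_\mu$ and $S'^\mu$ identify restriction with the split, whose left adjoint is $u^{-l}\sm$. Tensor products over separable algebras are retracts of ordinary products, so $\kappa$ preserves them. This proves (1). Part (2) follows from the mirror image of Lemma \ref{lem:mackey} and from Proposition \ref{prop:koszul}. Part (3) follows from (2) by induction on $l$.
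\end{proof}

Let $\la$ be a weight whose tail is a composition $\mu=(\la_1,\dots,\la_n)$ of $r$. We define $\cV^\natural_\la$ to be the category of $L_\mu$-modules in $D(R_{\widehat\la})$ with finite-dimensional total cohomology. For other weights we put $\cV^\natural_\la=0$. Finally, let
\[
\cV^\natural=\bigoplus_\la\cV^\natural_\la,\qquad V^\natural=\Q(q)\otimes K_0(\cV^\natural).
\]

\begin{prop}\label{prop:simple}\hfill
\begin{enumerate}
\item The category $\cV^\natural_\la$ is the derived category of modules with finite-dimensional cohomology over a nonpositive dg algebra $R^\natural_\la$. The algebra $H^*R^\natural_\la$ is finite-dimensional, and $H^0R^\natural_\la$ is a quotient of $R_{\widehat\la}$.
\item The simple objects in its heart are the simple objects $X$ of $\cV_{\widehat\la}$ such that $E_sX=0$ for all $s\in\fS_\mu$.
\item We have $V^\natural_\la=\{z\in V_{\widehat\la}\mid e_sz=0\text{ for all }s\in\fS_\mu\}$.
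\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:ind}(3), $L_\mu X$ is an iterated extension of the objects $A\nabla_wX[\ell(w)]$, $w\in\fS_\mu$, beginning with $AX$. If $X$ is in the heart, the cone of $X\to L_\mu X$ is therefore bounded and lies in degrees $\le-1$. Applying this to the compact generator $L_\mu R_{\widehat\la}$ proves (1). In particular, the simple objects in question are simple $R_{\widehat\la}$-modules.

For $s\in\fS_\mu$, an $L_\mu$-module $X$ is a module over $L_s=\kappa(u^{-1}B'_s)$. It is thus a retract of $L_sX$. Hence $B_sX=0$, which is equivalent to $E_sX=0$. Conversely, let $X$ be simple and killed by these $B_s$. Then $\nabla_wX$ lies in degree $-\ell(w)$, so the terms with $w\ne e$ lie in degrees $\le-2$. Thus $H^0(L_\mu X)=H^0(AX)=X$, which means that $X$ is a module over $H^0R^\natural_\la$. This proves (2), and (3) follows from (V3).
\end{proof}

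We now define functors $\cE_i,\cF_i$ $(i\in I)$ on $\cV^\natural_\la$. For $j\in J$, they are induced by the $\cH_r$-linear functors $E_j,F_j$. For $i\ge1$ and $(\la_i,\la_{i+1})=(a,b)$, put
\[
\cF_i=v^{-b}\Ind\Res,\qquad\cE_i=v^{-a}\Ind\Res,
\]
passing through the refinements $(a-1,1,b)$ and $(a,1,b-1)$, respectively.

For the odd node, let $A_1$ act on the first entry of the tail, and let $\For$ forget this action. If $X$ is an $L_\mu$-module, then $A_1\sF X$ is a module over $A_1\boxtimes L_\mu=L_{(1,\mu)}$. With $l=\la_1$, we put
\[
\cF_0=v^{-l}\Ind\circ A_1\sF,\qquad\cE_0=\sE\circ\For\circ\Res,
\]
where $\Ind$ merges $(1,l)$ and $\Res$ splits $l$ into $(1,l-1)$. All these functors preserve finite-dimensionality by Lemma \ref{lem:ind}(3). The functor $\cE_0$ is $t$-exact, and $\cF_0$ is its left adjoint up to a shift of grading.

\begin{theorem}\label{thm:rel}
The following relations hold on $\cV^\natural_\la$.
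\begin{enumerate}
\item The functors $\cE_j,\cF_j$ $(j\in J)$ satisfy the same commutation isomorphisms as $E_j,F_j$.
\item $\cE_i\cF_j\cong\cF_j\cE_i$ for all $i\ne j$ in $I$.
\item If $i\ge1$ and $(\la_i,\la_{i+1})=(a,b)$ with $a\ge b$, then
\[
\cE_i\cF_i\cong\cF_i\cE_i\oplus\bigoplus_{t=b}^{a-1}v^{1-a-b}u^{-t}\id ,
\]
and symmetrically if $a\le b$.
\item $\cE_0^2=0=\cF_0^2$.
\item Let $(\la_0,\la_1)=(k,l)$. There are distinguished triangles of functors
\[
\mathcal I_0\to\cE_0\cF_0\to\mathcal X[1],\qquad\mathcal I_1\to\cF_0\cE_0\to\mathcal X ,
\]
where $\mathcal I_c$ is an extension of $\mathcal J_c$ and $v^2\mathcal J_c[1]$, and
\[
\mathcal J_0=\bigoplus_{t=0}^{k-1}v^{1-k-l+2t}\id,\qquad
\mathcal J_1=\bigoplus_{t=0}^{l-1}v^{1+k-l}u^{-t}\id .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1), and part (2) when $i$ or $j$ lies in $J$, follow from (V2), since $\cH_r$-linear functors commute with $\Ind$ and $\Res$. In the remaining cases of (2), the two functors act on different parts, or split the two ends of one part, or merge into the two ends of one part. The isomorphism then follows from transitivity of restriction and induction. The grading shifts on the two sides are equal.

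Part (3) follows from Lemma \ref{lem:ind}(1), on multiplying \eqref{eq:square} for $S'$ by $(uv)^{1-a-b}$.

The functor $\sE^2$ factors through $E_1$, which kills $L_\mu$-modules when $\mu_1\ge2$. Thus $\cE_0^2=0$, and $\cF_0^2=0$ by adjunction.

For (5), insert the triangle of Lemma \ref{lem:ind}(2) into
\[
\cE_0\cF_0=v^{-l}\,\sE\For(\Res\Ind)A_1\sF .
\]
The first term becomes $\mathcal I_0=v^{-l}\sE A_1\sF$. This is the cone of $y_1$ on $v^{-l}\sE\sF\cong\mathcal J_0$.

To compute the third term, put $A^{(2)}=1\boxtimes A_1$. By \eqref{eq:right}, $\bn_1\in\cK_2$ is the free $A^{(2)}$-bimodule on $\nabla_1$. Hence, for an $A^{(2)}$-module $Y$, we have functorially
\[
\For(\bn_1*A_1Y)\cong\bn_1\otimes_{A^{(2)}}Y\cong A^{(2)}\nabla_1Y .
\]
Moving $\Res'$ past $\sF$, and moving $\Ind'$ and $A^{(2)}$ past $\sE$, we find that the third term is $\mathcal X[1]$, where
\[
\mathcal X=v^{-l}\Ind A_1(\sE\nabla_1\sF)\For\Res .
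\]
Lemma \ref{lem:mackey} gives a triangle $v^{k+1}\id\to v\sF\sE\to\sE\nabla_1\sF$. Inserting it into this formula gives the second triangle of (5), with
\[
\mathcal I_1=v^{1+k-l}\Ind(A_1\For)\Res .
\]
The functor $A_1\For$ is given by the free bimodule $A_1A_1$, which is an extension of $A_1$ and $v^2A_1[1]$. Finally, $\Ind\Res\cong\bigoplus_{t<l}u^{-t}\id$ by \eqref{eq:square}.
\end{proof}

\section{The Grothendieck group of $\cV^\natural$}

On $V^\natural$ we put $e_i=[\cE_i]$ for all $i\in I$, and
\[
f_i=[\cF_i]\quad(i\ne0),\qquad f_0=(1-v^2)^{-1}[\cF_0].
\]
The shift $u$ acts as $v^{-2}$, and $v^{-l}[k]+v^k[l]=[k+l]$. By Theorem \ref{thm:rel}, these operators therefore satisfy the Chevalley relations of $U_q(\g)$, including \eqref{eq:odd}.

Let $M_r$ be the sum of the weight spaces of $V$ with tail $(1^r)$. The Hecke algebra $H_r$, generated by the classes $[B_s]$, acts on $M_r$. The element $\sum_{w\in\fS_\mu}(-1)^{\ell(w)}[\nabla_w]$ is a nonzero multiple of the antisymmetrizing idempotent $\pi_\mu$, and $V^\natural_\la=\pi_\mu V_{\widehat\la}$. Lemma \ref{lem:ind}(3) gives, on $V^\natural_\la$,
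\begin{equation}\label{eq:formulas}
\begin{aligned}
e_0&=[\sE],&f_0&=[\la_1+1]\,\pi\,[\sF],\\
e_i&=[\la_i+1]\,\pi,\qquad&f_i&=[\la_{i+1}+1]\,\pi\qquad(i\ge1),
\end{aligned}
\end{equation}
where $\pi$ is the idempotent of the target weight. In particular, $V^\natural$ depends only on the module $V$, and it does so additively.

\begin{theorem}\label{thm:main}
Suppose that $V=V(\Lambda)$. Then $V^\natural\cong L(\Lambda^\natural)$ if $\Lambda_1\le n$, and $V^\natural=0$ otherwise. Consequently, $V^\natural$ is a $U_q(\g)$-module for every $\cV$.
\end{theorem}

\begin{proof}
All subspaces below are graded by weight.

\emph{Step 1.} We show that $M=\bigoplus_rM_r$ has no proper nonzero subspace $W$ stable under the algebras $H_r$, the operators $e_j,f_j$ $(j\in J)$, and $[\sE],[\sF]$.

Let $\ssp\colon V_\la\to V_{\widehat\la}$ and $\sm\colon V_{\widehat\la}\to V_\la$ be the complete split and merge of the tail. Then $\sm\ssp$ is a nonzero scalar. For any product $g$ of generators of $U_q(\tg)$ at nodes $i\ge1$, the operator $\ssp g\sm$ is the class of a Soergel bimodule, so it lies in $H_r$. Hence
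\[
\widetilde W=\bigoplus_\la\sm(W_{\widehat\la})=\bigoplus_\la\ssp^{-1}(W_{\widehat\la})
\]
is stable under all generators of $U_q(\tg)$ at nodes other than $0$. Up to powers of $q$, we have $[F_0]\sm=\sm[\sF]$ and $\ssp[E_0]=[\sE]\ssp$. So $\widetilde W$ is a submodule of $V$, and $W$ is $0$ or $M$.

\emph{Step 2.} Let $n=\infty$, so that $M\subset V^\natural$. By \eqref{eq:formulas}, products of the operators $e_i,f_i$ $(i\ge1)$ can move a part into an empty position, split one unit off a part, and merge one unit into a part. Up to nonzero scalars, they therefore realize both the inclusion $V^\natural_\la\to V_{\widehat\la}$ and the projection $\pi_\mu$. On $M_r$ we have $f_ie_i=v^{-1}(1-[\nabla_i])$ for $1\le i<r$, so they also realize $H_r$. Up to the insertion of a zero in the tail, $e_0$ and $f_0$ realize $[\sE]$ and $[\sF]$.

Thus a nonzero submodule of $V^\natural$ meets $M$. It contains $M$ by Step 1, and so it is all of $V^\natural$.

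\emph{Step 3.} Let $\tau$ be the tail of $\Lambda$. The weight spaces of $V$ with weights in $\Lambda+\sum_{i\ge1}\Z\alpha_i$ form the irreducible polynomial module of shape $\tau$ for the nodes $i\ge1$. By Schur--Weyl duality, a weight $\la$ in this coset with tail $\mu$ satisfies $\dim V^\natural_\la=K_{\tau'\mu}$, a Kostka number. Hence $V^\natural_{\Lambda^\natural}$ is a line killed by the $e_i$ with $i\ge1$. It is killed by the other $e_i$ because $\Lambda$ is the highest weight of $V$. This proves the theorem for $n=\infty$.

\emph{Step 4.} For finite $n$, the space $V^\natural$ is the sum of those weight spaces of the preceding module for which $\la_a=0$ for all $a>n$. If $\la=\Lambda^\natural-\sum c_i\alpha_i$, then
\[
\sum_{a>i}\la_a=\sum_{a>i}\Lambda^\natural_a+c_i\qquad(i\ge0).
\]
So $V^\natural=0$ if $\Lambda_1>n$. Otherwise, $V^\natural$ consists of the weights with $c_i=0$ for $i\ge n$. It is generated from the highest weight vector by the $f_i$, $i\in I$. It is killed by the $e_i$ with $i\ge n$, so it contains no other singular vectors. Hence it is $L(\Lambda^\natural)$.
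\end{proof}

\section{Crystal structure on $\Irr\cV^\natural$}

Let $X\in\cV^\natural_\la$ and $Y\in\cV^\natural_{\la-\alpha_i}$ be simple. We draw an arrow $X\xrightarrow{\,i\,}Y$ if, up to shifts, $Y$ is a composition factor of $H^*(\cF_iX)$ and $X$ is a composition factor of $H^*(\cE_iY)$.

To describe these arrows, we attach to $i$ a Levi subalgebra $\mathfrak s_i$ of $\tg$. For $i\in J$ it is the copy of $\mathfrak{sl}_2$ at the node $i$. For $i\ge0$, consider the coordinates $(\la_0,1^{\la_1},1^{\la_2},\dots)$ of $\widehat\la$, and call the entries coming from $\la_i$ and $\la_{i+1}$ the \emph{window}. After inserting zeros, the window occupies one fixed long interval for all weights in $\la+\Z\alpha_i$. We let $\mathfrak s_i$ be the type $A$ subalgebra of this interval.

The functors $E_s$ with $s\in\fS_\mu$ outside the window commute with $\mathfrak s_i$; for $i\in J$ this applies to all $s\in\fS_\mu$. We tacitly pass to their common kernel. By an \emph{$i$-component} we mean a connected component of $\Irr\cV$ under $\mathfrak s_i$.

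\begin{lemma}\label{lem:string}
Let $N$ be an irreducible $U_q(\mathfrak s_i)$-subquotient of $V$. The corresponding subquotient $N^\natural$ of $\bigoplus_tV^\natural_{\la+t\alpha_i}$ is zero or irreducible under $e_i,f_i$, and its weight spaces have dimension at most one.
\end{lemma}

\begin{proof}
This is clear for $i\in J$. Otherwise, let $\tau$ be the shape of $N$. If $i\ge1$, the multiplicity of the weight $(a,b)$ is the coefficient of the Schur function $s_\tau$ in $s_{(1^a)}s_{(1^b)}$. It is at most one, and irreducibility follows from $\mathfrak{sl}_2$-theory. If $i=0$, the multiplicity of $(k,l)$ is the coefficient of $s_\tau$ in $s_{(k)}s_{(1^l)}$. It vanishes unless $\tau$ is a hook. A nonempty hook occurs once in each of exactly two adjacent weights, and \eqref{eq:odd} gives irreducibility.
\end{proof}

\begin{prop}\label{prop:arrows}
We have $X\xrightarrow{\,i\,}Y$ if and only if $X$ and $Y$ lie in the same $i$-component.
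\end{prop}

\begin{proof}
Take an $i$-component whose highest weight is minimal, and let $X_0$ be its highest weight element. The objects obtained from $X_0$ by the lowering functors of $\mathfrak s_i$ generate an $\mathfrak s_i$-stable Serre subcategory. By minimality, $X_0$ is its only simple highest weight object. So its simple objects are exactly those of the chosen component. Passing to the quotient and repeating, we obtain a filtration by stable Serre subcategories whose layers are the $i$-components.

By Lemma \ref{lem:ind}(3), $\cE_i$ and $\cF_i$ preserve this filtration. Hence an arrow can only join objects in one layer. Conversely, a layer has irreducible Grothendieck group. If it contains $X$ and $Y$, then by Lemma \ref{lem:string} the class $[Y]$ occurs in $f_i[X]$ and $[X]$ occurs in $e_i[Y]$.
\end{proof}

We use the notion of crystal basis of \cite{BKK}. It consists of a lattice $\mathcal L$ over the local ring at $q=0$ and a basis of $\mathcal L/q\mathcal L$, defined up to sign, on which the Kashiwara operators induce mutually inverse partial bijections. These are the lower operators for $i\in J$ and the upper operators for $i\ge1$, together with $\tilde f_0=f_0$ and $\tilde e_0=v^{\la_0+\la_1-1}e_0$.

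\begin{theorem}\label{thm:crystal}
The $U_q(\g)$-module $V^\natural$ has a crystal basis whose graph is $\Irr\cV^\natural$, with the arrows defined above.
\end{theorem}

\begin{proof}
Let $(\mathcal L,\mathbf B)$ be a crystal basis of $V$. Choose a polarization for which $\mathbf B$ is orthonormal at $q=0$ \cite{Kas}, and identify $\mathbf B$ with $\Irr\cV$ by (V3). Put
\[
\mathcal L^\natural_\la=v^{-\sum_{a\ge1}\binom{\la_a}2}\big(\mathcal L\cap V^\natural_\la\big).
\]
The space $V^\natural_\la$ is a space of highest weight vectors for a Levi subalgebra. So $\mathcal L^\natural_\la/q\mathcal L^\natural_\la$ has a basis indexed by the elements of $\mathbf B_{\widehat\la}$ killed by the $\tilde e_s$, $s\in\fS_\mu$. By Proposition \ref{prop:simple}, this set is $\Irr\cV^\natural_\la$. The conditions for $i\in J$ hold because these nodes do not change the tail.

For $i\ge0$, decompose $V$ into irreducible $U_q(\mathfrak s_i)$-modules, compatibly with $(\mathcal L,\mathbf B)$. By Lemma \ref{lem:string} and Proposition \ref{prop:arrows}, it remains to check the normalization along each string. Let $z,z'\in\mathcal L$ lift consecutive basis elements of a string. We write $\sim$ for equality up to a factor which is $1$ at $q=0$. The idempotents $\pi$ are orthogonal projections, because the operators $[B_s]$ are self-adjoint.

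Let $i\ge1$, let $z$ have weight $(a,b)$, and let $\varepsilon,\varphi$ be its distances from the top and the bottom of the string. Thus $\varphi-\varepsilon=a-b$. Write $\pi z=cz'$ and $\pi z'=c'z$. Then $c\sim(z,z')\sim c'$, and \eqref{eq:formulas} gives
\[
[a][b+1]\,cc'=[\varphi][\varepsilon+1].
\]
Hence $c\sim\pm v^{a-\varphi}$ and $f_iz\sim\pm v^{-\varepsilon}z'$. After the rescaling in $\mathcal L^\natural$, this coefficient becomes $\pm v^{1-\varphi}$, as required for an upper crystal basis.

Let $i=0$, and let $z$ have weight $(k,l)$, so that $e_0z=0$. The vector $\sF z$ lifts an element of $\mathbf B$. Since $\sE$ is adjoint to $\sF$ up to a scalar, \eqref{eq:odd} and \eqref{eq:formulas} give
\[
\frac{(\pi\sF z,\pi\sF z)}{(\sF z,\sF z)}=\frac{[k+l]}{[k][l+1]}\sim1 .
\]
Thus $f_0z\sim\pm v^{-l}z'$. After the rescaling the coefficient is $\pm1$, and the condition on $\tilde e_0$ follows from \eqref{eq:odd}.
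\end{proof}

\begin{example}
For $\gl(m|n)$, realize $\Irr\cV$ by words in the letters $1-m,\dots,0,1,2,\dots$. A word lies in $\Irr\cV^\natural_\la$ if it has weight $\widehat\la$ and the letters in each block of $\mu$ increase from left to right. Replace the letters of the $a$th block by $\bar a$.

The arrows for $j\in J$ follow the usual signature rule. For $i\ge1$, an $i$-component is determined by the positions of the letters $\bar i,\overline{i+1}$ and the recording tableau of their subword, so the arrows follow the opposite signature rule. A $0$-arrow changes the leftmost letter from $\{0,\bar1\}$ into $\bar1$, provided that this letter is $0$. These are the tensor product rules of \cite{BKK}. Thus, for $V=V(\Lambda)$, the simple objects of $\cV^\natural$ form the crystal of hook semistandard tableaux.
\end{example}

\section{An obstruction for $\mathfrak q(2)$}

The superalgebra $U_q(\mathfrak q(2))$ is generated by $U_q(\gl_2)$ and an odd element $k_{\bar1}$ of weight zero. By \cite[\S\S1--2]{GJKKK},
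\begin{equation}\label{eq:queer}
k_{\bar1}^2=\frac{q^{2k_1}-q^{-2k_1}}{q^2-q^{-2}},\qquad e\,k_{\bar1}\,e=e^{(2)}k_{\bar1}+k_{\bar1}e^{(2)},
\end{equation}
and $k_{\bar1}$ vanishes on the weight spaces of a tensor module on which $k_1=0$. We show that these relations cannot be lifted to isomorphisms, even for the tensor square of the natural module.

\begin{theorem}\label{thm:queer}
Let $\mathcal C=\mathcal C_{(2,0)}\oplus\mathcal C_{(1,1)}\oplus\mathcal C_{(0,2)}$ be a graded, idempotent complete $2$-representation of $\mathfrak{sl}_2$ whose graded morphism spaces are bounded below. Suppose that a graded, weight preserving functor $K$ satisfies
\begin{enumerate}
\item $K=0$ and $EKE\cong KE^{(2)}$ on $\mathcal C_{(0,2)}$,
\item $K^2\cong\id$ on $\mathcal C_{(1,1)}$,
\item $K^2\cong q^2\id\oplus\,q^{-2}\id$ on $\mathcal C_{(2,0)}$.
\end{enumerate}
Then $\mathcal C_{(2,0)}=0$.
\end{theorem}

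\begin{proof}
On $\mathcal C_{(2,0)}$ we have $E^{(2)}F^{(2)}\cong\id$ and $EF^{(2)}\cong F$. So (1) gives $K\cong EKF$ there. Between $\mathcal C_{(2,0)}$ and $\mathcal C_{(1,1)}$, the right adjoints of $F$ and $E$ are $E$ and $F$ with opposite shifts. By (2), $K$ is its own adjoint on $\mathcal C_{(1,1)}$. Therefore $K$ is its own adjoint on $\mathcal C_{(2,0)}$, with no shift.

By (3), the counit $K^2\to\id$ has two components. They are endomorphisms $z_\pm$ of the identity functor, of degrees $\pm2$. For $X\in\mathcal C_{(2,0)}$, the adjunction identity takes the form
\[
\id_{KX}=z_+\phi_-+z_-\phi_+,
\]
where $\phi_\pm$ are endomorphisms of $KX$ of degrees $\pm2$. Endomorphisms of negative degree are nilpotent, and $z_\pm$ are central. Hence both summands are nilpotent. But then $z_+\phi_-=\id-z_-\phi_+$ is also invertible. Thus $KX=0$, and $X=0$ by (3).
\end{proof}

The theorem concerns graded isomorphisms only. It leaves open ungraded actions and weaker lifts of \eqref{eq:queer}, and it is consistent with the categorification of $\mathfrak q(2)$-crystals in \cite{GJKK}.

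\end{document}
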